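\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\title{Convex-Ear Decompositions Without Shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\inter}{int}

\newcommand{\ssection}[1]{\section[#1]{\centering\normalfont\scshape #1}}
\newcommand{\ssubsection}[1]{\subsection[#1]{\raggedright\normalfont\itshape #1}}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Schweig's theorem that the rank-selected subposets of a coherent union of Boolean lattices admit convex-ear decompositions. We cover the order complex by polytopal spheres, one at a time. Whenever a sphere is partly covered by its predecessors, a single shear turns the covered part into a hemisphere, and the opposite hemisphere is the ear. No shelling is needed, nor a separate treatment of the Boolean lattice.
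\end{abstract}

\ssection{Introduction}

The face numbers of a simplicial complex are often best studied through its \emph{h-vector}, and the h-vectors of simplicial polytopes obey especially strong inequalities. Chari \cite{ch} carried some of these over to complexes with a \emph{convex-ear decomposition}. Such a complex is built from a polytope boundary by attaching balls, called ears, each cut from a polytope boundary. Swartz \cite{sw} added an analogue of the g-theorem. Decompositions of this kind are known for geometric lattices \cite{ns}, finite buildings \cite{sw}, $d$-divisible partition lattices \cite{wo}, and nested set complexes of matroids \cite{cfl}.

The main theorem of Schweig's paper \cite{s2}, stated below as Theorem \ref{main}, gives convex-ear decompositions for all rank-selected subposets of a poset that is suitably covered by Boolean lattices. Its proof has two stages. In \cite{s1}, the rank-selected Boolean lattice is decomposed: each ear is shelled, recognized as a ball by a theorem of Danaraj and Klee \cite{dk}, and checked to be attached along its boundary. In \cite{s2}, the shelling and the boundary check are then shown to survive the removal of chains lying in earlier Boolean lattices. The shelling method goes back to Nyman and Swartz \cite{ns} and was axiomatized by Woodroofe \cite{wo}.

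Our proof has one stage. A face of one of the covering spheres can be viewed as a ranking with ties. We show that if a face has appeared in an earlier sphere, then so has the facet obtained by breaking its ties in increasing order. Geometrically, breaking ties means moving slightly in the direction $(1,2,\ldots,d)$. It follows that the cone over the old faces is the region above the graph of a continuous function. Flattening this graph shows at once that the ear is a ball, that it is a proper part of the sphere, and that it is attached along its boundary.

Several ingredients are borrowed. The spheres that contribute ears are Schweig's, and the tie-breaking facet appears in his boundary check for the Boolean lattice \cite{s1}. Assigning faces to facets by a generic direction is familiar from line shellings \cite{bm} and half-open decompositions \cite{kv}. Douvropoulos and Josuat-Verg\`es \cite[Section 5]{djv} remark that star-convexity is an alternative to shelling for a certain ball in a Coxeter complex. The proof of Lemma \ref{shear} is a version of the standard argument that the boundary of a future set in a spacetime is locally a graph \cite{pe}. What we contribute is the reduction of the whole theorem to the tie-breaking property.

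Section \ref{prelim} contains the definitions and the shearing lemma, and Section \ref{central} proves the theorem. The proof does not show that the ears are shellable. This is not part of the theorem, but it is used in \cite{s2} to obtain flag h-vector inequalities, so in Section \ref{flag} we derive those directly. Combining the theorem with \cite{ch, sw} gives the following consequence, also due to Schweig.

\begin{cor}
Let $P$ be as in Theorem \ref{main}, and let $S\subseteq[d-1]$ have $n\geq 1$ elements. Then $\Delta(P_S)$ is doubly Cohen-Macaulay, and its h-vector satisfies $h_i\leq h_{n-i}$ for $i\leq n/2$. The sequence $(h_0,h_1-h_0,\ldots,h_{\lfloor n/2\rfloor}-h_{\lfloor n/2\rfloor-1})$ is an M-vector.
\end{cor}

The hypotheses are verified in \cite[Sections 4 and 5]{s2} for geometric lattices, and for face posets of shellable complexes with their facets identified.

\ssection{Preliminaries}\label{prelim}

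Posets and complexes are finite. Every complex contains the empty face, and $|\Delta|$ denotes the underlying space of $\Delta$.

\ssubsection{Convex-ear decompositions}

\begin{defn}[\cite{ch}]\label{ced}
A \emph{convex-ear decomposition} of an $(n-1)$-dimensional complex $\Delta$ is a list $\Sigma_1,\ldots,\Sigma_m$ of pure $(n-1)$-dimensional subcomplexes with the following properties.
\begin{itemize}
\item[i:] Their union is $\Delta$.
\item[ii:] $\Sigma_1$ is the boundary complex of a simplicial $n$-polytope, and every later $\Sigma_i$ is a proper subcomplex of such a boundary complex.
\item[iii:] $|\Sigma_i|$ is homeomorphic to a ball when $i>1$.
\item[iv:] $\Sigma_i\cap(\Sigma_1\cup\cdots\cup\Sigma_{i-1})=\partial\Sigma_i$ when $i>1$.
\end{itemize}
\end{defn}

We will recognize ears with the next lemma. By a \emph{cone} we mean a set that contains $0$ and is closed under positive scaling; it need not be convex.

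\begin{lem}\label{shear}
Let $V$ be a finite-dimensional real vector space, $K\subsetneq V$ a closed cone, and $\rho\in V$. Suppose that for each $x\in K$ we have $x+\varepsilon\rho\in\inter K$ for all sufficiently small $\varepsilon>0$. Then some homeomorphism of $V$ commuting with positive scaling carries $K$ onto a closed half-space.
\end{lem}

\begin{proof}
For $x\in K$, the closed set $\{s\geq0: x+s\rho\in K\}$ contains $0$ and a right neighborhood of each of its points, so it equals $[0,\infty)$. Thus translation by $s\rho$, for $s\geq 0$, maps $K$ into $K$, and hence $\inter K$ into $\inter K$. With the hypothesis, this gives
\begin{equation}\label{flow}
K+s\rho\subseteq\inter K\quad\text{for all } s>0.
\end{equation}
In particular $\rho\in\inter K$. Also $-\rho\notin K$, since otherwise $0$ would be interior to the cone $K\neq V$. By scaling, for any $y\in V$ the point $y+s\rho$ lies in $K$ for $s\gg0$ and outside $K$ for $s\ll0$.

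Write $V=H\oplus\R\rho$, and define $f:H\to\R$ by $f(y)=\min\{s: y+s\rho\in K\}$. By \eqref{flow},
\[
f(y)<s\iff y+s\rho\in\inter K,\qquad\quad f(y)>s\iff y+s\rho\notin K.
\]
Both conditions are open in $y$, so $f$ is continuous. Since $K$ is a cone, $f(ay)=af(y)$ for $a>0$. The shear $y+s\rho\mapsto y+(s-f(y))\rho$ is the required homeomorphism.
\end{proof}

\ssubsection{Order complexes and labelings}

Let $P$ be a ranked poset of rank $d$ with $\hat0$ and $\hat1$. We leave these two elements out when writing chains, so the chains of $P$ are the faces of its \emph{order complex} $\Delta(P)$, and $\hat0<\hat1$ is the empty face. For $S\subseteq[d-1]$, the complex $\Delta(P_S)$ consists of the chains whose ranks all lie in $S$. We write $\bc_S$ for the part of a chain $\bc$ with ranks in $S$.

An \emph{$\mathcal S_d$-EL-labeling} $\lambda$ assigns integers to the cover relations of $P$, subject to two conditions. The labels along each maximal chain of $P$ form a permutation of $[d]$; and each interval has exactly one maximal chain with increasing labels, which is lexicographically first. For a chain $\be$, we obtain the maximal chain $\Upsilon_\lambda(\be)$ by inserting the increasing chain into every gap of $\be$.

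On the Boolean lattice $B_d$ of subsets of $[d]$, any such labeling becomes the standard one, $\lambda(A,A\cup\{a\})=a$, after renaming the atoms. Indeed, the two maximal chains of an interval of length two can be completed by the same edges, so they carry the same two labels. Exactly one is increasing, so they carry them in opposite orders. Opposite edges of every square therefore have equal labels. Removing the elements of $A$ one at a time shows that $\lambda(A,A\cup\{a\})$ depends only on $a$, and distinct $a$ get distinct labels because they occur on a common maximal chain.

A chain $\be$ of $B_d$, with $\emptyset$ and $[d]$ restored, cuts $[d]$ into a sequence of \emph{blocks}, its successive differences. The label of $\Upsilon(\be)$ lists these blocks in turn, each in increasing order. Two facts follow.
\begin{itemize}
\item[(A)] A maximal chain containing $\be$ equals $\Upsilon(\be)$ exactly when every descent of its label is at a rank of $\be$.
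\item[(B)] Among the $k$-subsets of $[d]$ comparable with all members of $\be$, the one in $\Upsilon(\be)$ has strictly the smallest sum.
\end{itemize}
For (B), note that such a subset consists of some initial blocks and a fixed number of letters from the next block, and $\Upsilon(\be)$ takes the smallest of these letters.

\ssection{The decomposition theorem}\label{central}

This section proves the following result.

\begin{thm}[Schweig {\cite[Theorem 3.1]{s2}}]\label{main}
Let $P$ be a ranked poset of rank $d$ with $\hat0$ and $\hat1$. Assume that it has subposets $P_1,\ldots,P_r$ for which:
\begin{itemize}
\item[1:] $P_q\cong B_d$ for all $q$;
\item[2:] $\Delta(P)=\Delta(P_1)\cup\cdots\cup\Delta(P_r)$;
\item[3:] each $P_q$ carries an $\mathcal S_d$-EL-labeling $\lambda_q$ such that, whenever a chain $\be$ of $P_q$ belongs to $\bigcup_{j<q}\Delta(P_j)$, so does $\Upsilon_{\lambda_q}(\be)$.
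\end{itemize}
Then for every $S\subseteq[d-1]$, the complex $\Delta(P_S)$ has a convex-ear decomposition.
\end{thm}

If $S=\emptyset$, the complex is the boundary of a point, so assume $S\neq\emptyset$. Put $T=[d-1]\setminus S$. When working in $P_q$, we identify it with $B_d$ so that $\lambda_q$ is the standard labeling, and write $\Upsilon$ for $\Upsilon_{\lambda_q}$. Ranks in $P_q$ agree with ranks in $P$, as both posets have rank $d$.

For each $q$ and each chain $\bt$ of $P_q$ whose set of ranks is exactly $T$, let
\[
L(q,\bt)=\{\be\in\Delta(P_S): \be\cup\bt\text{ is a chain of }P_q\}.
\]
We call these complexes \emph{spheres}; Lemma \ref{fan} will justify the name. They cover $\Delta(P_S)$ by property 2. List them by increasing $q$ and, for equal $q$, by increasing \emph{weight} $\sum_{A\in\bt}\sum_{a\in A}a$, ordering equal weights arbitrarily.

Fix a sphere $L=L(q,\bt)$. Call a face of $L$ \emph{old} if it lies in an earlier sphere. Every face $\be$ of $L$ is contained in the facet
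\[
\be^+=\Upsilon(\be\cup\bt)_S.
\]

\begin{lem}\label{old}
If $\be$ is old, then so is $\be^+$.
\end{lem}

\begin{proof}
Let $\bc=\Upsilon(\be\cup\bt)$. Suppose its label has a descent at a rank in $T$. Swapping the two letters of that descent changes only the element of that rank, and lowers its sum. So $\be^+=\bc_S$ lies in a sphere $L(q,\bt')$ of smaller weight.

Otherwise all descents are at ranks of $\be$, and $\bc=\Upsilon(\be)$ by (A). Then (B) shows that $L$ has strictly the smallest weight among the spheres $L(q,\bt')$ containing $\be$. As $\be$ is old, it must be a chain of some $P_j$ with $j<q$. By property 3, $\bc$ is a chain of some $P_{j'}$ with $j'<q$, and so $\be^+\in L(j',\bc_T)$.
\end{proof}

We now give $L$ its usual coordinates. Let $V$ be the quotient of $\R^d$ by the vectors that are constant on each block of $\bt$. There are $d-|S|$ blocks, so $\dim V=|S|$. Write $a\sim b$ if $a$ and $b$ share a block; then $x_a-x_b$ is well defined for $x\in V$. Given $x\in V$, split each block into the classes on which $x$ is constant, and order these classes by increasing value of $x$. The result is the block sequence of $\be(x)\cup\bt$ for a unique face $\be(x)$ of $L$. Finally, let $\rho\in V$ be the image of $(1,2,\ldots,d)$.

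\begin{lem}\label{fan}
The complex $L$ is the boundary complex of a simplicial polytope in $V$ with $0$ in its interior, and the cone over a face $\be$ is $\{x:\be(x)\subseteq\be\}$. For every $x\in V$ and all sufficiently small $\varepsilon>0$,
\[
\be(x+\varepsilon\rho)=\be(x)^+.
\]
\end{lem}

\begin{proof}
The set $\{x:\be(x)\subseteq\be\}$ is a closed simplicial cone. Its coordinates are the gaps between the values of $x$ on consecutive classes within a block, one gap for each member of $\be$. Setting a gap to zero deletes that member. The maximal cones are the closed chambers of the arrangement of hyperplanes $x_a=x_b$, for $a<b$ with $a\sim b$. Summing over these pairs defines a norm $\sum|x_a-x_b|$ on $V$. It is the maximum of the linear forms $\sum\pm(x_a-x_b)$, and each closed chamber is exactly the set where one of these forms equals the norm. The unit ball is therefore the required polytope.

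Adding $\varepsilon\rho$ preserves every strict inequality within a block, and it turns each tie $x_a=x_b$ with $a<b$ into $x_a+\varepsilon a<x_b+\varepsilon b$. Thus each class gets listed in increasing order, which is the definition of $\be(x)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the first sphere as $\Sigma_1$. For a later sphere $L$, let $O$ be its subcomplex of old faces, which contains the empty face. If $O=L$, skip $L$. Otherwise, take as the next ear the subcomplex $\Sigma$ generated by the faces of $L$ not in $O$. It is pure of dimension $|S|-1$, and $|\Sigma|$ is the closure of $|L|\setminus|O|$. Since $L=O\cup\Sigma$, at every step the pieces chosen so far have the same union as the spheres listed so far. This gives (i), and shows that $\Sigma$ meets the earlier pieces in $\Sigma\cap O$.

Let $K=\{x\in V:\be(x)\in O\}$ be the cone over $O$. It is closed and is not all of $V$. If $x\in K$ and $\varepsilon>0$ is small, then by Lemma \ref{fan} the point $x+\varepsilon\rho$ is interior to the cone over the facet $\be(x)^+$. That facet is old by Lemma \ref{old}, so $x+\varepsilon\rho\in\inter K$.

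Lemma \ref{shear} now applies. Its homeomorphism permutes the rays from the origin, and each ray meets $|L|$ once. We get a homeomorphism from $|L|$ to a round sphere that carries $|O|$ onto a closed hemisphere. It must carry $|\Sigma|$ onto the opposite closed hemisphere, and $|\Sigma\cap O|$ onto the equator. Hence $\Sigma$ is a ball, it is a proper subcomplex of the polytope boundary $L$, and $\Sigma\cap O=\partial\Sigma$. These are (ii), (iii) and (iv).
\end{proof}

\begin{example}
Let $P=B_4$ and $S=\{1,3\}$. Then $\Delta(P_S)$ is the graph of a cube, and the spheres are its six squares, indexed by $\bt=12,13,14,23,24,34$. The first is the cycle $(1,123,2,124)$. The next four contribute the paths
\[
(123,3,134,1),\qquad(124,4,134),\qquad(2,234,3),\qquad(4,234),
\]
and the last is skipped.
\end{example}

\ssection{The flag h-vector}\label{flag}

Nothing in this section is needed for Theorem \ref{main}. Its purpose is to show that the flag inequalities of \cite{s2} do not require a shelling of the ears either.

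For $R\subseteq[d-1]$, let $f_R$ count the chains of $P$ with set of ranks $R$. The \emph{flag h-vector} is determined by $f_R=\sum_{R'\subseteq R}h_{R'}$. One moves up in the \emph{weak order} on $\mathcal S_d$ by swapping the two letters of an ascent. Let $D_R$ be the set of permutations with descent set $R$. Following \cite{ns}, we say that $R$ \emph{dominates} $R'$ if some injection $D_{R'}\to D_R$ moves every permutation up in the weak order. The counting argument below is the one Swartz uses for buildings \cite{sw}.

\begin{prop}
If $P$ is as in Theorem \ref{main} and $R$ dominates $R'$, then $h_{R'}\leq h_R$.
\end{prop}

\begin{proof}
Call a chain of $P_q$ \emph{new} if it is not a chain of any $P_j$ with $j<q$, and let $U_q$ be the set of labels of the new maximal chains. By property 3, a chain $\be$ is new if and only if $\Upsilon(\be)$ is. By (A), $\Upsilon$ therefore matches the new chains having set of ranks $R$ with the members of $U_q$ whose descents all lie in $R$. Summing over $q$ and inverting, we get
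\[
h_R=\sum_{q}|U_q\cap D_R|\qquad\text{for all }R\subseteq[d-1].
\]
Now let $\sigma\in U_q$, and let $\tau$ come from $\sigma$ by swapping an ascent at position $k$. Let $\be$ be the chain of $\tau$ with its element of rank $k$ removed. Then $\Upsilon(\be)$ is the chain of $\sigma$, so $\be$ is new and $\tau\in U_q$. Thus $U_q$ is closed upward in the weak order, and the given injection maps $U_q\cap D_{R'}$ into $U_q\cap D_R$.
\end{proof}

For face posets of shellable complexes, this is the inequality from which the Cohen-Macaulay case is deduced in \cite[Section 6]{s2}.

\begin{thebibliography}{99}

\bibitem{bm} H. Bruggesser and P. Mani. Shellable decompositions of cells and spheres. \emph{Math. Scand.} 29 (1971), 197--205.

\bibitem{ch} M. K. Chari. Two decompositions in topological combinatorics with applications to matroid complexes. \emph{Trans. Amer. Math. Soc.} 349 (1997), 3925--3943.

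\bibitem{cfl} B. Coron, L. Ferroni and S. Li. Structural properties of nested set complexes. arXiv:2601.05188, 2026.

\bibitem{dk} G. Danaraj and V. Klee. Shellings of spheres and polytopes. \emph{Duke Math. J.} 41 (1974), 443--451.

\bibitem{djv} T. Douvropoulos and M. Josuat-Verg\`es. Homology character of the parabolic coset poset. arXiv:2509.11905, 2025.

\bibitem{kv} M. K\"oppe and S. Verdoolaege. Computing parametric rational generating functions with a primal Barvinok algorithm. \emph{Electron. J. Combin.} 15 (2008), R16.

\bibitem{ns} K. Nyman and E. Swartz. Inequalities for the h-vectors and flag h-vectors of geometric lattices. \emph{Discrete Comput. Geom.} 32 (2004), 533--548.

\bibitem{pe} R. Penrose. \emph{Techniques of Differential Topology in Relativity}. SIAM, 1972.

\bibitem{s1} J. Schweig. A convex-ear decomposition for rank-selected subposets of supersolvable lattices. \emph{SIAM J. Discrete Math.} 23 (2009), 1009--1022. See also Section 4 of \emph{Several convex-ear decompositions}, arXiv:math/0605238.

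\bibitem{s2} J. Schweig. Convex-ear decompositions and the flag h-vector. \emph{Electron. J. Combin.} 18(1) (2011), P4. Numbering follows arXiv:1006.2561.

\bibitem{sw} E. Swartz. g-elements, finite buildings and higher Cohen-Macaulay connectivity. \emph{J. Combin. Theory Ser. A} 113 (2006), 1305--1320.

\bibitem{wo} R. Woodroofe. Cubical convex ear decompositions. \emph{Electron. J. Combin.} 16(2) (2009), R17.

\end{thebibliography}

\end{document}
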